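\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[2]{\langle #1,\,#2\rangle}
\newcommand{\xiDp}{1+\xi\cdot\hat{p}}
\newcommand{\ph}{\phi_{\rm hom}}
\DeclareMathOperator{\Div}{div}

\title[The Nordstr\"om-Vlasov system in two space dimensions]
{A short proof of global existence for the Nordstr\"om-Vlasov system
in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Nordstr\"om-Vlasov system couples collisionless matter to a scalar
gravitational field. H.~Lee showed that in two space dimensions it has global
classical solutions for large data. We give a short, self-contained proof of this
theorem. Conservation of rest mass and one logarithmic inequality bound the first
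derivatives of the field. This bound holds for the Picard iterates themselves,
which therefore converge for all time.
\end{abstract}
\maketitle

\section{Introduction}
A gas whose particles interact only through a common field is described by a
Vlasov equation coupled to a field equation. For the Vlasov-Poisson system,
classical solutions with large data exist for all time \cite{LP,Pf}. For the
relativistic Vlasov-Maxwell system, Glassey and Strauss \cite{GS} reduced the
question to a bound on the momenta. Glassey and Schaeffer \cite{GSh} obtained that
bound in two dimensions (see also \cite{LS}), and a solution in three dimensions
has recently been announced \cite{OA}. The Nordstr\"om-Vlasov system, introduced
in \cite{C}, is the corresponding model for a relativistic scalar theory of gravity.

Its unknowns are a phase space density $f(t,x,p)\geq0$ and a field $\phi(t,x)$,
where $t\geq 0$ and $x,p\in\R^2$. With $\gamma=\sqrt{1+|p|^2}$, $\hat p=p/\gamma$
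and $S=\partial_t+\hat p\cdot\nabla_x$, the equations are
\begin{gather}
\partial_t^2\phi-\Delta_x\phi=-4\pi\mu,\qquad \mu=\int f\,\frac{dp}{\gamma},
\label{NV1}\\
Sf-\Big[(S\phi)\,p+\frac{\nabla_x\phi}{\gamma}\Big]\cdot\nabla_pf=3(S\phi)f,
\label{NV2}
\end{gather}
and one prescribes
\begin{equation}\label{data}
(f,\phi,\partial_t\phi)|_{t=0}=(f^{\rm in},\phi_0^{\rm in},\phi_1^{\rm in}).
\end{equation}

Global existence for (\ref{NV1})--(\ref{data}) is due to Lee \cite{Lee}, who
adapted the method of \cite{GSh}. Calogero \cite{C3} later treated three
dimensions, with the help of a lemma of Pallard \cite{Pa2}. Both proofs rest on
the local existence theory and continuation criterion of Calogero and Rein
\cite{CaRe}; another proof of the criterion is in \cite{Pa}. Both use the flux of
the conserved energy through light cones. Both therefore split the gradient of the
field into components which this flux controls and components which it does not,
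and estimate the resulting terms separately.

The proof below needs none of these steps. It relies on three observations.
\begin{itemize}
\item All the kernels in the representation of the first derivatives of $\phi$ are
dominated by the single function $(\gamma+\xi\cdot p)^{-1}$, whose angular average
in $p$ is at most $1$.
\item At a fixed time, the two dimensional wave kernel misses $L^2$ only by a
logarithm, and Gronwall's inequality tolerates this loss. So an $L^2$ bound for the
gradient of $\phi$ on time slices is enough.
\item This $L^2$ bound follows from conservation of rest mass. Unlike the total
energy, the rest mass is conserved by every Picard iterate, so the iteration can be
run on an arbitrary time interval.
\end{itemize}
From outside we use only the classical solution formula for the wave equation and
standard facts of real analysis and ordinary differential equations.

Several ingredients are known, and are reproved here. The representation of the
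field and the logarithmic estimate of its second derivatives go back to
\cite{GS,GSh}, and for this system to \cite{CaRe,Lee}. Lemma \ref{L:div} is a form
of the division lemma of Bouchut, Golse and Pallard \cite{BGP}. The iteration
scheme and the conservation of rest mass are in \cite{CaRe}, and the use of
$\phi\leq\ph$ is in \cite{CaLe}. The quantity $e^{\phi}\gamma$ is taken from
\cite{C3}, and a variant of it appears in \cite{Lee}. Lemma \ref{L:log} is in the
spirit of the Brezis-Gallou\"et inequality \cite{BG}; a thin layer at the light
cone is also cut off in \cite{GSh,Lee}.

Section \ref{sec:pre} sets up the iteration and states the results. In Section
\ref{sec:conv} we show that the iterates converge if their first derivatives are
bounded, and in Section \ref{sec:bound} we prove that bound. The computations
behind Section \ref{sec:pre} are carried out in the appendices.

\section{Preliminaries and the main results}\label{sec:pre}
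Throughout the paper the data satisfy
\begin{equation}\label{hyp}
\begin{gathered}
0\leq f^{\rm in}\in C^1_b(\R^4),\qquad f^{\rm in}=0\ \text{ for large }|p|,\\
\phi_0^{\rm in}\in C^3_b(\R^2),\qquad \phi_1^{\rm in}\in C^2_b(\R^2),
\end{gathered}
\end{equation}
where $C^k_b$ consists of the $C^k$ functions which are bounded together with their
derivatives of order at most $k$. We write $\partial_0=\partial_t$,
$\partial_i=\partial_{x_i}$ and $D=(\partial_0,\partial_1,\partial_2)$. Latin
indices take the values $1,2$ and Greek indices the values $0,1,2$.

All estimates are made in an arbitrary backward cone
$$
\Omega=\{(t,x):0\leq t\leq T,\ x\in B_t\},\qquad B_t=\{x:|x-x_0|\leq T-t\}.
$$
By $\|u(t)\|$ we mean the supremum of $|u|$ over $x\in B_t$, and over $p\in\R^2$ if
$u$ depends on $p$. Constants $C,C_1,\dots$ may depend on $T$ and the data, but not
on $x_0$ or on the index of an iterate. Let $\ph$ solve the homogeneous wave
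equation with data $\phi_0^{\rm in},\phi_1^{\rm in}$. By Poisson's formula, $\ph$ is
$C^2$ and $|\ph|+|D\ph|+|D^2\ph|\leq C$ in $\Omega$.

A \emph{kernel} is a smooth function $k(\xi,p)$ on $\{|\xi|\leq1\}\times\R^2$. A
\emph{density} is a continuous function $g(t,x,p)$ which vanishes for large $|p|$,
locally uniformly in $(t,x)$. For $0\leq s\leq t$ put
$$
\av{k}{g}_s=\int_{|\xi|<1}\int k(\xi,p)\,g(t-s,x+s\xi,p)\,dp\;w(\xi)\,d\xi,
\qquad w(\xi)=\frac1{\sqrt{1-|\xi|^2}}.
$$
This is a function of $(t,x)$. If $(t,x)\in\Omega$, it involves only the values of
$g$ over $B_{t-s}$ at time $t-s$. Note that $\int w\,d\xi=2\pi$.

The first lemma trades a spatial derivative for the transport operator $S$. Let
$e_1,e_2$ be the standard basis of $\R^2$, and define
$$
k_i=\frac{\xi_i\,k}{\xiDp},\qquad W_i=e_i-\frac{\xi_i(\xi+\hat p)}{\xiDp}.
$$
\begin{Lemma}\label{L:div}
For a kernel $k$, a $C^1$ density $g$ and $0<s\leq t$,
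$$
\av{k}{\partial_ig}_s=\av{k_i}{Sg}_s+\partial_s\av{k_i}{g}_s
-\frac1s\av{k_i+\Div_\xi(kW_i)}{g}_s .
$$
\end{Lemma}

A \emph{field} is a function $\psi\in C^2([0,\infty)\times\R^2)$ with Cauchy data
$\phi_0^{\rm in},\phi_1^{\rm in}$. Given a field, set
$F=(S\psi)p+\nabla_x\psi/\gamma$ and consider the characteristic system
$\dot x=\hat p$, $\dot p=-F$. Since $|\hat p|<1$ and $|F|\leq 3\gamma|D\psi|$, it
defines a global $C^1$ flow. A characteristic followed backward from a point of
$\Omega$ stays in $\Omega$. Equation (\ref{NV2}), with $\psi$ in place of $\phi$,
says that $e^{-3\psi}f$ is constant along characteristics. Its unique $C^1$
solution with datum $f^{\rm in}$ is therefore
\begin{equation}\label{f}
f_\psi(t,x,p)=e^{3\psi(t,x)}\,\big(e^{-3\phi_0^{\rm in}}f^{\rm in}\big)(X,P),
\end{equation}
where $(X,P)$ is the value at time $0$ of the characteristic through $(t,x,p)$.

\begin{Lemma}\label{L:f}
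The function $f=f_\psi$ is a density and satisfies
\begin{equation}\label{Sf}
Sf=\Div_p(Ff)+(S\psi)f .
\end{equation}
In $\Omega$ we have $0\leq f\leq Ce^{3\psi}$, and wherever $f>0$,
\begin{equation}\label{mom}
e^{2\psi}\gamma^2\leq C+2\int_0^t\|e^{2\psi}\partial_t\psi(\tau)\|\,d\tau .
\end{equation}
\end{Lemma}

Duhamel's formula for (\ref{NV1}) leads us to define
\begin{equation}\label{T}
\T\psi=\ph-2\int_0^t s\,\av{1/\gamma}{f_\psi}_s\,ds .
\end{equation}
To describe its derivatives, let $\xi_0=1$ and
\begin{gather*}
d=\gamma+\xi\cdot p,\qquad
a_i=\frac{\hat p_i}{d}+\frac{\xi_i}{\gamma d^2},\qquad
a_0=-\hat p_1a_1-\hat p_2a_2,\\
b=\frac{2\,(1,\hat p)}{d}-\frac{(1,-\xi)}{\gamma d^2}\in\R^3 .
\end{gather*}
Because $\gamma d\geq\gamma(\gamma-|p|)\geq\frac12$, these kernels satisfy
\begin{equation}\label{ker}
|a_\alpha|+|b|\leq C/d .
\end{equation}

\begin{Proposition}\label{P:rep}
Let $\psi$ be a field and $f=f_\psi$. Then $\phi=\T\psi$ is a field, it solves
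(\ref{NV1}), and
\begin{equation}\label{rep}
\partial_\alpha\phi=u_\alpha-2\int_0^t\av{a_\alpha}{f}_s\,ds
-2\int_0^ts\,\av{\xi_\alpha b}{fD\psi}_s\,ds ,
\end{equation}
with the scalar product of $\R^3$ in the last term. The functions $u_\alpha$ are
$C^1$, depend only on the data, and obey $|u_\alpha|+|Du_\alpha|\leq C$ in $\Omega$.
\end{Proposition}

Lemma \ref{L:div} and Proposition \ref{P:rep} are proved in Appendix \ref{app:rep},
and Lemma \ref{L:f} in Appendix \ref{app:f}. Since $C^2$ solutions of the linear
wave equation are unique, the classical solutions of (\ref{NV1})--(\ref{data}) are
exactly the pairs $(f_\phi,\phi)$ in which $\phi$ is a field with $\T\phi=\phi$.

We can now state Lee's theorem, together with the bounds that accompany it in
\cite{Lee}.

\begin{Theorem}\label{global}
Under the assumptions (\ref{hyp}), the problem (\ref{NV1})--(\ref{data}) has exactly
one solution
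$$
(f,\phi)\in C^1([0,\infty)\times\R^4)\times C^2([0,\infty)\times\R^2).
$$
For every $T>0$ there is a constant $C$ such that, for $0\leq t\leq T$ and all $x$
and $p$,
$$
f+|\nabla_{(t,x,p)}f|+|\phi|+|D\phi|+|D^2\phi|\leq C,
\qquad f=0\ \text{ if }|p|\geq C .
$$
\end{Theorem}

Define the iterates by $\phi^0=\ph$, $f^n=f_{\phi^n}$ and $\phi^{n+1}=\T\phi^n$.
Theorem \ref{global} is the combination of the next two statements.

\begin{Theorem}\label{main_1}
Suppose that in every cone $\Omega$ one has $|D\phi^n|\leq C$ for all $n$. Then
$(f^n,\phi^n)$ converges locally uniformly to a solution, and all the assertions of
Theorem \ref{global} hold.
\end{Theorem}

\begin{Theorem}\label{main_2}
In every cone $\Omega$ one has $|D\phi^n|\leq C$ for all $n$.
\end{Theorem}

\section{Proof of Theorem \ref{main_1}}\label{sec:conv}
\subsection{Estimates on $Df$ and $D^2\phi$}
\begin{Lemma}\label{L:D2}
Let $\psi$ be a field with $|D\psi|\leq M$ in $\Omega$. Put $f=f_\psi$,
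$\phi=\T\psi$ and $Y(t)=1+\int_0^t\|D^2\psi(\tau)\|\,d\tau$. Then in $\Omega$, with
constants that also depend on $M$,
\begin{gather*}
|\psi|+f\leq C,\qquad f=0\ \text{ if }|p|\geq C,\\
\|\nabla_{(x,p)}f(t)\|\leq e^{C_1Y(t)},\qquad \|D^2\phi(t)\|\leq CY(t).
\end{gather*}
\end{Lemma}
{\sc Proof :} Integrating $\partial_t\psi$ in time gives $|\psi|\leq C$, and Lemma
\ref{L:f} then bounds $f$ and its momentum support. As $f\geq0$, its gradient
vanishes wherever $f$ does. Along a characteristic on which $f>0$ we have
$|\nabla_{(x,p)}(\hat p,F)|\leq C(1+\|D^2\psi\|)$. So Gronwall's inequality gives
$|\nabla_{(x,p)}(X,P)|\leq e^{CY(t)}$ there, and the bound on $\nabla_{(x,p)}f$
follows from (\ref{f}).

Next we differentiate (\ref{rep}) in space:
\begin{equation}\label{rep2}
\partial_i\partial_\alpha\phi=\partial_iu_\alpha
-2\int_0^t\av{a_\alpha}{\partial_if}_s\,ds
-2\int_0^ts\,\av{\xi_\alpha b}{\partial_i(fD\psi)}_s\,ds .
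\end{equation}
Let $g$ be $f$ or $f\partial_\beta\psi$, and let $k$ be one of the scalar kernels in
(\ref{rep2}). By (\ref{Sf}), $Sg=\Div_p(Fg)+h$ with $|h|\leq C(1+\|D^2\psi\|)$.
Insert this in Lemma \ref{L:div} and integrate by parts in $p$. Since $g$ and $Fg$
are bounded, and kernels have bounded derivatives on the momentum support, we get
\begin{equation}\label{key}
\big|\av{k}{\partial_ig}_s-\partial_s\av{k_i}{g}_s\big|
\leq C\big(s^{-1}+\|D^2\psi(t-s)\|\big),\qquad |\av{k_i}{g}_s|\leq C .
\end{equation}
Multiplying by $s$ and integrating by parts in $s$ shows that the last integral in
(\ref{rep2}) is at most $CY(t)$ in absolute value. In the other integral we use the
bound on $\nabla_xf$ for $s<\delta$ and (\ref{key}) for $s>\delta$:
$$
\Big|\int_0^t\av{a_\alpha}{\partial_if}_s\,ds\Big|
\leq C\Big(\delta e^{C_1Y(t)}+\ln\frac t\delta+Y(t)\Big),\qquad 0<\delta\leq t .
$$
For $\delta=te^{-C_1Y(t)}$ this is at most $CY(t)$. Finally,
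$\partial_t^2\phi=\Delta_x\phi-4\pi\mu$ and $\mu\leq C$. \hfill$\Box$

\medskip
Under the hypothesis of Theorem \ref{main_1}, the lemma yields a constant $C_2$ with
$$
\|D^2\phi^0(t)\|\leq C_2,\qquad
\|D^2\phi^{n+1}(t)\|\leq C_2\Big(1+\int_0^t\|D^2\phi^n(\tau)\|\,d\tau\Big).
$$
By induction $\|D^2\phi^n(t)\|\leq C_2e^{C_2t}$. Consequently, in $\Omega$,
\begin{equation}\label{unif}
f^n+|\nabla_{(x,p)}f^n|+|\phi^n|+|D\phi^n|+|D^2\phi^n|\leq C,
\qquad f^n=0\ \text{ if }|p|\geq C .
\end{equation}

\subsection{Differences and proof of Theorem \ref{main_1}}
\begin{Lemma}\label{L:diff}
For any two fields $\psi,\tilde\psi$ and $0\leq t\leq T$,
$$
\|(f_\psi-f_{\tilde\psi})(t)\|+\|D(\T\psi-\T\tilde\psi)(t)\|
\leq L\int_0^t\|D(\psi-\tilde\psi)(\tau)\|\,d\tau ,
$$
where $L$ depends only on $T$, the data and a bound for $\psi,\tilde\psi$ in
$C^2(\Omega)$.
\end{Lemma}
{\sc Proof :} Lemma \ref{L:D2} bounds $f=f_\psi$ and $\tilde f=f_{\tilde\psi}$,
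their gradients in $(x,p)$ and their momentum supports. The difference
$h=f-\tilde f$ vanishes at $t=0$ and solves
$$
Sh-F\cdot\nabla_ph-3(S\psi)h
=(F-\tilde F)\cdot\nabla_p\tilde f+3\tilde f\,S(\psi-\tilde\psi).
$$
The right side is bounded by a constant times $\|D(\psi-\tilde\psi)\|$, so
integration along characteristics gives the estimate for $h$. Now subtract the two
formulas (\ref{rep}). The terms $u_\alpha$ cancel, and
$fD\psi-\tilde fD\tilde\psi=hD\psi+\tilde fD(\psi-\tilde\psi)$. This gives the
remaining estimate. \hfill$\Box$

\medskip
{\sc Proof of Theorem \ref{main_1} :} By (\ref{unif}) and Lemma \ref{L:diff},
$$
\|D(\phi^{n+1}-\phi^n)(t)\|\leq C(Lt)^n/n!\,.
$$
Hence $\phi^n$ converges in $C^1(\Omega)$ to some $\phi$, and $f^n$ converges
uniformly on $\Omega\times\R^2$.

We claim that the functions $D^2\phi^n$ are equicontinuous in $\Omega$. Take
$\psi=\phi^n$ in (\ref{rep2}) and substitute $y=-s\xi$. Each integral becomes a sum
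of terms $\int_{|p|\leq C}K*h_n\,dp$, where $*$ is convolution in $(t,x)\in\R^3$.
Here $h_n$ is $\partial_if^n$ or $\partial_i(f^n\partial_\beta\phi^n)$, extended by
zero outside $\Omega$, and
$$
K(s,y,p)=\frac{k(-y/s,p)}{s^m\sqrt{s^2-|y|^2}}\;\mathbf 1_{\{|y|<s<T\}},
\qquad m\in\{0,1\},
$$
with a kernel $k$ independent of $n$. The $h_n$ are uniformly bounded by
(\ref{unif}), and $K\in L^1(\R^3\times\{|p|\leq C\})$. As translations are continuous
in $L^1$, the functions $\partial_i\partial_\alpha\phi^n$ are equicontinuous. So are
the $\partial_t^2\phi^n$, by (\ref{NV1}) and the uniform convergence of $f^n$.

By the Arzel\`a-Ascoli theorem, $\phi^n\to\phi$ in $C^2(\Omega)$. The cone was
arbitrary, so $\phi$ is a field. Lemma \ref{L:diff}, applied to $\phi^n$ and $\phi$,
shows that $f^n\to f_\phi$ and $\T\phi=\phi$. Thus $(f_\phi,\phi)$ is a global
solution. The bounds of Theorem \ref{global} follow from (\ref{unif}) and Lemma
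\ref{L:D2}, whose constants do not depend on $x_0$, and from (\ref{NV2}) in the case
of $\partial_tf$.

If $(\tilde f,\tilde\phi)$ is any solution of class $C^1\times C^2$, then
$\tilde\phi$ is a fixed point of $\T$, and it is bounded in $C^2(\Omega)$ because
$\Omega$ is compact. Lemma \ref{L:diff} and Gronwall's inequality give
$\tilde\phi=\phi$ in every cone, and hence $\tilde f=f_\phi$. \hfill$\Box$

\section{Proof of Theorem \ref{main_2}}\label{sec:bound}
Since $f^n\geq0$, formula (\ref{T}) and Lemma \ref{L:f} show that in $\Omega$
\begin{equation}\label{sign}
\phi^n\leq\ph\leq C,\qquad f^n\leq Ce^{3\phi^n}\leq C .
\end{equation}
We shall estimate the increasing functions
$$
Z_n(t)=e+\int_0^t\|D\phi^n(\tau)\|\,d\tau .
$$

\subsection{Three lemmas}
\begin{Lemma}\label{L:L2}
For all $n$ and $0\leq t\leq T$ we have $\int_{B_t}|D\phi^n(t,x)|^2\,dx\leq C$.
\end{Lemma}
{\sc Proof :} The discs $B_t$ shrink with unit speed. So the divergence theorem shows
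that
\begin{equation}\label{cone}
\partial_t\rho+\Div_xj=h,\quad|j|\leq\rho\qquad\Longrightarrow\qquad
\frac{d}{dt}\int_{B_t}\rho\,dx\leq\int_{B_t}h\,dx .
\end{equation}
Write $\psi=\phi^n$ and $f=f^n$. By (\ref{Sf}),
$S(e^{-\psi}f)=\Div_p(e^{-\psi}Ff)$. Hence (\ref{cone}) applies with $h=0$ to the
rest mass density $\rho=e^{-\psi}\int f\,dp$ and $j=e^{-\psi}\int\hat pf\,dp$, and it
gives $\int_{B_t}\rho\,dx\leq C$. For every $r>0$, (\ref{sign}) implies
$$
\mu=\int f\,\frac{dp}\gamma\leq C\int_{|p|<r}\frac{dp}{|p|}+\frac1r\int f\,dp
\leq C\Big(r+\frac\rho r\Big).
$$
Minimizing in $r$ we find $\mu^2\leq C\rho$, so that $\int_{B_t}\mu^2\,dx\leq C$.

Now let $\phi=\phi^{n+1}$. Apply (\ref{cone}) to the density $\frac12|D\phi|^2$, with
$j=-\partial_t\phi\,\nabla_x\phi$ and
$h=-4\pi\mu\,\partial_t\phi\leq2\pi(\mu^2+|D\phi|^2)$. Gronwall's inequality proves
the lemma for $\phi^{n+1}$. For $\phi^0=\ph$ it is clear. \hfill$\Box$

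\begin{Lemma}\label{L:sigma}
For $(t,x)\in\Omega$ and $|\xi|\leq1$,
$$
\int\frac{f^n(t,x,p)}{\gamma+\xi\cdot p}\,dp\leq CZ_n(t).
$$
\end{Lemma}
{\sc Proof :} On each circle $|p|={\rm const}$,
$$
\int_0^{2\pi}\frac{d\theta}{\gamma+|\xi||p|\cos\theta}
=\frac{2\pi}{\sqrt{\gamma^2-|\xi|^2|p|^2}}\leq2\pi ,
$$
so $\int_{|p|\leq R}(\gamma+\xi\cdot p)^{-1}dp\leq\pi R^2$. By (\ref{mom}) and
(\ref{sign}), $f^n(t,x,\cdot)$ is supported in a disc $|p|\leq R$ with
$R^2=Ce^{-2\phi^n(t,x)}Z_n(t)$, and it is bounded by $Ce^{3\phi^n(t,x)}$. The
integral is therefore at most $Ce^{\phi^n(t,x)}Z_n(t)\leq CZ_n(t)$. \hfill$\Box$

\begin{Lemma}\label{L:log}
Let $u$ be continuous on the closed disc $B$ with center $x$ and radius $s$. For
$0<\delta<1$,
$$
\int_{|\xi|<1}s\,|u(x+s\xi)|\,w(\xi)\,d\xi
\leq2\pi s\,\delta\,\|u\|_{L^\infty(B)}+\sqrt{2\pi\ln(1/\delta)}\;\|u\|_{L^2(B)} .
$$
\end{Lemma}
{\sc Proof :} The integral of $w$ over the annulus $0<1-|\xi|^2<\delta^2$ equals
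$2\pi\delta$. On the rest of the unit disc the integral of $w^2$ equals
$2\pi\ln(1/\delta)$, and there we use Schwarz's inequality. \hfill$\Box$

\subsection{Field estimate and proof of Theorem \ref{main_2}}
Let $(t,x)\in\Omega$ and $Z=Z_n(t)\geq e$. The representation (\ref{rep}), the bound
(\ref{ker}) and Lemma \ref{L:sigma} give
$$
|D\phi^{n+1}(t,x)|\leq CZ+CZ\int_0^t\int_{|\xi|<1}
s\,|D\phi^n(t-s,x+s\xi)|\,w(\xi)\,d\xi\,ds .
$$
By Lemma \ref{L:log} with $\delta=1/Z$ and Lemma \ref{L:L2}, the double integral is
at most
$$
\frac{2\pi T}{Z}\int_0^t\|D\phi^n(\tau)\|\,d\tau+C\sqrt{\ln Z}\leq C\ln Z .
$$
Hence there is a constant $C_3$ such that
\begin{equation}\label{final}
\|D\phi^0(t)\|\leq C_3,\qquad\|D\phi^{n+1}(t)\|\leq C_3Z_n(t)\ln Z_n(t).
\end{equation}
The function $Q(t)=\exp(e^{C_3t})$ satisfies $Q(0)=e$ and $Q'=C_3Q\ln Q\geq C_3$. In
particular $\|D\phi^0\|\leq Q'$ on $[0,T]$. If $\|D\phi^n\|\leq Q'$ on $[0,T]$, then
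$Z_n\leq Q$, and (\ref{final}) gives $\|D\phi^{n+1}\|\leq Q'$. By induction
$|D\phi^n|\leq Q'(T)$ in $\Omega$ for all $n$. This proves Theorem \ref{main_2}, and
with it Theorem \ref{global}. \hfill$\Box$

\appendix
\section{Proofs of Lemma \ref{L:div} and Proposition \ref{P:rep}}\label{app:rep}
{\sc Proof of Lemma \ref{L:div} :} Put $G(s,\xi,p)=g(t-s,x+s\xi,p)$, and evaluate
the derivatives of $g$ at the same point. Then $\nabla_\xi G=s\nabla_xg$ and
$Sg+\partial_sG=(\xi+\hat p)\cdot\nabla_xg$. By the definition of $W_i$,
$$
\partial_ig=\frac{\xi_i}{\xiDp}\,(Sg+\partial_sG)+\frac1s\,W_i\cdot\nabla_\xi G .
$$
Multiply by $kw$, integrate in $(\xi,p)$, and integrate the last term by parts in
$\xi$. We have
$$
\xi\cdot W_i=\frac{\xi_i(1-|\xi|^2)}{\xiDp},\qquad\nabla w=w^3\xi .
$$
The first identity shows that the boundary term on $|\xi|=r$ tends to zero as
$r\to1$. The two together give
$\Div_\xi(kW_iw)=\big(\Div_\xi(kW_i)+k_i\big)w$. \hfill$\Box$

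\medskip
{\sc Proof of Proposition \ref{P:rep} :} Since
$\hat p\cdot(\xi+\hat p)=\xiDp-\gamma^{-2}$,
$$
\Div_\xi W_i=-\frac{3\xi_i+\hat p_i}{\xiDp}
+\frac{\xi_i\,\hat p\cdot(\xi+\hat p)}{(\xiDp)^2}
=-\frac{2\xi_i+\hat p_i}{\xiDp}-\frac{\xi_i}{d^2}.
$$
For $k=1/\gamma$ we therefore have $k_i=\xi_i/d$ and $2k_i+\Div_\xi(kW_i)=-a_i$.
Multiplying the identity of Lemma \ref{L:div} by $s$ and integrating, we obtain
\begin{equation}\label{A1}
\int_0^ts\,\av{1/\gamma}{\partial_ig}_s\,ds
=t\,\av{\xi_i/d}{g}_t+\int_0^t\av{a_i}{g}_s\,ds+\int_0^ts\,\av{\xi_i/d}{Sg}_s\,ds .
\end{equation}
We claim that
\begin{equation}\label{A2}
\partial_\alpha\int_0^ts\,\av{1/\gamma}{f}_s\,ds
=t\,\av{\xi_\alpha/d}{f}_t+\int_0^t\av{a_\alpha}{f}_s\,ds
+\int_0^ts\,\av{\xi_\alpha/d}{Sf}_s\,ds .
\end{equation}
For $\alpha=i$ this is (\ref{A1}) with $g=f$. For $\alpha=0$ the left side equals
$$
t\,\av{1/\gamma}{f}_t+\int_0^ts\,
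\Big\langle 1/\gamma,\ Sf-\sum_i\partial_i(\hat p_if)\Big\rangle_s\,ds ,
$$
and (\ref{A2}) follows from (\ref{A1}) with $g=\hat p_if$, because
$1/\gamma-\xi\cdot\hat p/d=1/d$.

Next, $\nabla_pd=\xi+\hat p$ and $p\cdot(\xi+\hat p)=d-1/\gamma$, so that
$$
F\cdot\nabla_pd=d\,S\psi-\frac{\partial_t\psi-\xi\cdot\nabla_x\psi}{\gamma}.
$$
By (\ref{Sf}) and an integration by parts,
$$
\int\frac{Sf}{d}\,dp=\int\Big(\frac{S\psi}{d}+\frac{F\cdot\nabla_pd}{d^2}\Big)f\,dp
=\int(b\cdot D\psi)\,f\,dp .
$$
This proves (\ref{rep}) with
$$
u_\alpha=\partial_\alpha\ph
-2t\int_{|\xi|<1}\int\frac{\xi_\alpha}{d}\,f^{\rm in}(x+t\xi,p)\,dp\;w(\xi)\,d\xi ,
$$
which has the stated properties by (\ref{hyp}). As $f$ and $fD\psi$ are $C^1$
densities, the right side of (\ref{rep}) is $C^1$ in $(t,x)$. Thus $\phi$ is $C^2$,
and it has the same Cauchy data as $\ph$. By Duhamel's formula it solves (\ref{NV1})
in the sense of distributions, and hence pointwise. \hfill$\Box$

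\medskip
{\sc Remark.} In the notation of \cite{CaRe,Lee}, the coefficient of $S\phi$ in
(\ref{rep}) is $b^{\phi_t}=2/d-1/(\gamma d^2)$. For $|\xi|=1$ this agrees with
\cite[Proposition 1]{CaRe}. It differs from the expression $1/\gamma$ printed in the
arXiv version of \cite{Lee}.

\section{Proof of Lemma \ref{L:f}}\label{app:f}
Since $(p\cdot\nabla_p)\hat p=p/\gamma^3=-\nabla_p(1/\gamma)$, we have
$\Div_pF=2S\psi$. So (\ref{Sf}) is a restatement of the Vlasov equation. The bounds
$0\leq f\leq Ce^{3\psi}$ follow from (\ref{f}). Along a characteristic,
$\dot\psi=S\psi$ and
$$
\dot\gamma=-\hat p\cdot F=-\gamma\,S\psi+\frac{\partial_t\psi}{\gamma},
\qquad\text{so}\qquad
\frac{d}{dt}\big(e^{2\psi}\gamma^2\big)=2e^{2\psi}\partial_t\psi .
$$
A characteristic on which $f>0$ starts in the support of $f^{\rm in}$, where
$e^{2\psi}\gamma^2\leq C$. Integration gives (\ref{mom}). In particular the momentum
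support is bounded over every cone, so $f$ is a density. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BGP} F.~Bouchut, F.~Golse, C.~Pallard: {\it Classical solutions and the
Glassey-Strauss theorem for the 3D Vlasov-Maxwell system.} Arch. Rational Mech. Anal.
{\bf 170}, 1--15 (2003), arXiv: math/0301175

\bibitem{BG} H.~Brezis, T.~Gallou\"et: {\it Nonlinear Schr\"odinger evolution
equations.} Nonlinear Anal. {\bf 4}, 677--681 (1980)

\bibitem{C} S.~Calogero: {\it Spherically symmetric steady states of galactic
dynamics in scalar gravity.} Class. Quantum Grav. {\bf 20}, 1729--1741 (2003)

\bibitem{C3} S.~Calogero: {\it Global classical solutions to the 3D
Nordstr\"om-Vlasov system.} Comm. Math. Phys. {\bf 266}, 343--353 (2006),
arXiv: math-ph/0507030

\bibitem{CaLe} S.~Calogero, H.~Lee: {\it The non-relativistic limit of the
Nordstr\"om-Vlasov system.} Commun. Math. Sci. {\bf 2}, 19--34 (2004)

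\bibitem{CaRe} S.~Calogero, G.~Rein: {\it On classical solutions of the
Nordstr\"om-Vlasov system.} Comm. Partial Diff. Eqns. {\bf 28}, 1863--1885 (2003),
arXiv: math-ph/0304021

\bibitem{GSh} R.~Glassey, J.~Schaeffer: {\it The relativistic Vlasov-Maxwell system
in two space dimensions, Parts I and II.} Arch. Rational Mech. Anal. {\bf 141},
331--354 and 355--374 (1998)

\bibitem{GS} R.~Glassey, W.~Strauss: {\it Singularity formation in a collisionless
plasma could occur only at high velocities.} Arch. Rational Mech. Anal. {\bf 92},
59--90 (1986)

\bibitem{Lee} H.~Lee: {\it Global existence of solutions of the Nordstr\"om-Vlasov
system in two space dimensions.} arXiv: math-ph/0312014 (2003)

\bibitem{LP} P.-L.~Lions, B.~Perthame: {\it Propagation of moments and regularity for
the 3-dimensional Vlasov-Poisson system.} Invent. Math. {\bf 105}, 415--430 (1991)

\bibitem{LS} J.~Luk, R.~M.~Strain: {\it Strichartz estimates and moment bounds for
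the relativistic Vlasov-Maxwell system I. The $2$-D and $2\frac12$-D cases.}
arXiv: 1406.0168 (2014)

\bibitem{OA} OpenAI: {\it Global classical solutions of the three-dimensional
relativistic Vlasov-Maxwell system.} Preprint, github.com/openai/math (2026)

\bibitem{Pa2} C.~Pallard: {\it On the boundedness of the momentum support of
solutions to the relativistic Vlasov-Maxwell system.} Indiana Univ. Math. J.
{\bf 54}, 1395--1409 (2005)

\bibitem{Pa} C.~Pallard: {\it On global smooth solutions to the 3D Vlasov-Nordstr\"om
system.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 23}, 85--96 (2006)

\bibitem{Pf} K.~Pfaffelmoser: {\it Global classical solutions of the Vlasov-Poisson
system in three dimensions for general initial data.} J. Diff. Eqns. {\bf 95},
281--303 (1992)

\end{thebibliography}
\end{document}
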